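# Minimax rates for reconstructing partially observed functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneip and Liebl bounded the error of estimating the best linear reconstruction of a curve from a noisy, discretely observed fragment. We determine the minimax rate. With $n$ training curves, $m$ measurements per curve and eigenvalues of order $k^{-a}$, the optimal squared error is of order $\min(m,n_*)^{-(a-1)/a}$. Under their moment and dependence conditions, $n_*=\sqrt n$. With bounded kurtosis, $n_*=n/\log n$ for geometrically decorrelated curves and $n_*=n$ for independent curves. The upper bounds follow from an inequality that requires no spectral assumptions.

## 1. The problem and previous results

Let $X$ be a continuous random function on $[0,1]$ with mean $\mu$, and fix a closed interval $O\subseteq[0,1]$ of positive length. Let $(\lambda_k,\phi_k)$ be the eigenpairs, with $\lambda_k>0$, of the covariance operator of $X|_O$. Put $\xi_k=\int_O(X-\mu)\phi_k$. The optimal reconstruction of Kneip and Liebl [1] is
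$$L(u)=\mu(u)+\sum_k\xi_k\tilde\phi_k(u),\qquad \tilde\phi_k(u)=\operatorname{Cov}(X(u),\xi_k)/\lambda_k .$$
It is the orthogonal projection of $X(u)$ onto the closed span of $1$ and $\{X(v):v\in O\}$. In general it has no square-integrable slope function.

Assumptions A6 and A7 of [1], for the window $O$, are
$$C_0^{-1}k^{-a}\le\lambda_k\le C_0k^{-a},\qquad \lambda_k-\lambda_{k+1}\ge C_0^{-1}k^{-a-1},\qquad \sup_{k,v}|\tilde\phi_k(v)|\le C_0. \tag{E}$$
Their main estimation result, Theorem 4.2, bounds the error of a $K$-component estimator by
$$O_p\big(Km^{-1/2}+K^{(a+5)/2}r_{mn}+K^{-(a-1)/2}\big),\qquad r_{mn}\asymp n^{-1/2}+(nm^2)^{-1/3}.$$
For every $K$, the square of this bound is at least of order
$$m^{-(a-1)/(a+1)}+n^{-(a-1)/(2a+4)}.$$

The closest later results are as follows.

- Kraus and Stefanucci [2] showed that ridge reconstruction is also asymptotically optimal.
- Ofner and Hörmann [3] treated mixing sequences of curves of rank $r$ on a common grid. They obtained the sup-norm error $O_p\big(r\lambda_r^{-1}\sqrt{1/m+\log(m)/n}\big)$. For large $m$ this improves the estimation term of [1] when $1<a<3$.
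- Yan and Yao [4, 5] found the minimax rates for functional linear regression with discretely observed, independent training curves. They assume a slope function, and their prediction loss evaluates it on a new curve observed without error. Reconstruction has neither feature.

I know of no previous minimax result for reconstruction. This paper proves the following rates for the squared error, each with a matching lower bound.

| Assumptions | Minimax rate |
|---|---|
| Moment and dependence conditions of [1] | $m^{-(a-1)/a}+n^{-(a-1)/(2a)}$ |
| Geometric decorrelation, bounded kurtosis | $m^{-(a-1)/a}+(n/\log n)^{-(a-1)/a}$ |
| Independence, bounded kurtosis | $m^{-(a-1)/a}+n^{-(a-1)/a}$ |

The first line improves both exponents of [1] without further assumptions. The estimator is new, and no claim is made about the exact rate of the estimator in [1].

## 2. Model, estimator and results

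### Model

Let $(X_i)_{i\in\mathbb Z}$ be a stationary sequence of copies of $X$. The training curves are indexed by any fixed set of $n$ integers and have observation window $[0,1]$. The target $X_*$ is an independent copy with window $O$. Corollary 2 treats a target inside the sample.

For each curve we observe
$$Y_{ij}=X_i(U_{ij})+\varepsilon_{ij},\qquad j=1,\dots,m,\quad m\ge4 .$$
Surplus measurements may be discarded. Curves, design points and errors are mutually independent. The errors are i.i.d. and centred, with variance $\sigma^2\le C_0$. The design points either form a regular grid on each window, or are independent with a curve-specific density at least $1/C_0$ on the window.

We assume
$$\sup_vEX(v)^4\le C_0,\qquad E(X(v)-X(w))^2\le C_0|v-w|^2. \tag{M}$$
The usual kurtosis condition (see [6]) is
$$E\langle f,X-\mu\rangle^4\le C_0\big(E\langle f,X-\mu\rangle^2\big)^2,\qquad f\in L^2(O). \tag{K}$$
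Fix $\iota\in(0,1)$. There are three regimes.

**I.** The covariances $\operatorname{Cov}(X_0(v),X_h(w))$ and $\operatorname{Cov}(X_0(v)X_0(v'),X_h(w)X_h(w'))$ are bounded in absolute value by $C_0\iota^{|h|}$. Set $n_*=\sqrt n$.

**II.** Regime I holds, $\operatorname{Cov}(X_0(v),X_h(w)X_h(w'))$ obeys the same bound, and (K) holds. Set $n_*=n/\log n$.

**III.** The curves are independent and (K) holds. Set $n_*=n$.

Assumptions A1 and A3 of [1] imply (M) and regime I. Write $N=\min(m,n_*)$.

### Estimator

Let $\mathcal H=\mathbb R\oplus L^2(O)$; the first coordinate carries the intercept. Write $(f\otimes g)h=\langle g,h\rangle f$ and $f\odot g=(f\otimes g+g\otimes f)/2$. Let $\mathbb P_n$ denote the average over the training curves.

Fix $t\in(0,1]$. Let $\Pi$ be the orthogonal projection onto step functions on $J=\lceil t^{-1/2}\rceil$ equal subintervals of $O$.

1. Split the measurements of each training curve into groups $q=1,\dots,4$ according to $j$ modulo 4. Let $\tilde Y_i^q$ be the nearest-neighbour interpolant on $O$ of the group's measurements in $O$, or zero if there are none. Put $w_i^q=(1,\Pi\tilde Y_i^q)$. Let $y_i^q$ be the group's measurement nearest to $u$. Form $w_*$ in the same way from the target's measurements.

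2. Compute
$$\hat G_1=\mathbb P_n\,w^1\odot w^2,\qquad \hat G_2=\mathbb P_n\,w^3\odot w^4,\qquad \hat g=\tfrac12\mathbb P_n(w^3y^4+w^4y^3).$$

3. Let $P$ project onto the eigenvectors of $\hat G_1$ with eigenvalue above $t$. With $(\alpha_k,v_k)$ the eigenpairs of $A=P\hat G_2P$, set
$$\hat\beta=\sum_{\alpha_k>t}\alpha_k^{-1}\langle\hat g,v_k\rangle v_k,\qquad \hat L(u)=\langle\hat\beta,w_*\rangle .$$

The projection $P$ removes most noise directions and is independent of the noise in groups 3 and 4. This lets us avoid perturbation bounds for individual eigenfunctions.

Cross-products of disjoint groups are a variant of the diagonal deletion in [7]. The proof uses the effective-dimension method of kernel regression [8, 9]. For principal component regression with noisy covariates, see also [10].

### Results

Define
$$d(t)=1+\sum_k\frac{\lambda_k}{\lambda_k+t},\qquad B_u(t)=\sum_k\frac{t\lambda_k}{\lambda_k+t}\tilde\phi_k(u)^2 .$$
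Since $\sum_k\lambda_k\tilde\phi_k(u)^2\le\operatorname{Var}X(u)$, we always have $B_u(t)\to0$ as $t\to0$.

Constants $c,C$ depend only on fixed parameters such as $C_0,\iota,|O|$ and $a$. In the model above, $O_p$ statements are for $n\to\infty$ and are uniform over the permitted laws, designs, $m$, $u$ and $t$.

**Theorem 1 (upper bound).** Assume (M) and one of the three regimes. Let $n'=n/\log n$ in regime II and $n'=n$ otherwise. For $u\in[0,1]$ and $(C_0N)^{-1}\le t\le1$,
$$|\hat L(u)-L(u)|^2=O_p(R_u),\qquad R_u=t+B_u(t)+d(t)/n'.$$
In regime I the last term is $O(t)$. If $\lambda_k\le C_0k^{-a}$ with $a>1$ and $\sup_k|\tilde\phi_k(u)|\le C_0$, then $t=1/N$ gives
$$|\hat L(u)-L(u)|^2=O_p\big(N^{-(a-1)/a}\big).$$

The choice $t=1/N$ requires no knowledge of $a$ or $\sigma$. No eigenvalue gaps or lower bounds are used.

In the sampling scheme of [1] there are $n$ curves in total. Their windows $(O_i)$ form a stationary ergodic sequence, independent of the curves, with $\Pr(O_i=[0,1])>0$. Given the windows, design points are drawn independently from densities $f_{U|O_i}$ bounded below.

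**Corollary 2 (the setting of [1]).** In this scheme assume (M) and regime I, and let $t=1/\min(m,\sqrt n)$. For any target index $i$, choose the training curves as in Section 4. On the event $O\subseteq O_i$, the squared error is $O_p(t+B_u(t))$. Under (E) it is
$$O_p\big(m^{-(a-1)/a}+n^{-(a-1)/(2a)}\big).$$

**Theorem 3 (lower bounds).** Take training indices $1,\dots,n$, uniform random designs and $N(0,1)$ errors.

(a) For every Gaussian law satisfying (M), every $u$, and every estimator $\tilde L$, even one that knows the law,
$$\Pr\big(|\tilde L-L(u)|^2\ge cB_u(1/m)\big)\ge1/4 .$$

(b) Fix $a>3$, $u\notin O$ and a sufficiently large $C_0$. For each regime, let $\mathcal P$ be its class of laws satisfying (M) and (E). For all large $n$ and all $m$,
$$\inf_{\tilde L}\sup_{\mathcal P}\Pr\big(|\tilde L-L(u)|^2\ge cN^{-(a-1)/a}\big)\ge1/16 .$$

Conditions (M) and (E) are compatible only if $a\ge3$, by (1) below, so (b) omits at most the endpoint. The laws used to prove (b) have $C^2$ covariances, and they have $C^2$ paths when $a>5$.

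Part (a) gives more than minimax optimality. For a fixed law with nonconstant $L(u)$, the ratio $B_u(t)/t$ is bounded below on $(0,1]$. So when $m\le\sqrt n$, the case emphasised in [1], our estimator attains the best possible rate *for each Gaussian law separately*, whether or not (E) holds.

The last result covers rough curves and the sup norm. Replace (M) by the following conditions, for some $H\in(0,1]$:
$$EX(v)^2\le C_0,\qquad E(X(v)-X(w))^2\le C_0|v-w|^{2H},\qquad E\langle f,X\circ\pi-X\rangle^2\le C_0\Delta\|f\|^2. \tag{R}$$
The last inequality is required for all $f\in L^2(O)$, all $\Delta>0$ and all measurable $\pi:O\to O$ with $\sup_v|\pi(v)-v|\le\Delta$. It follows from the second when $H\ge1/2$, as for Brownian motion.

**Theorem 4 (uniform bound).** Assume (R), independent Gaussian curves and Gaussian errors. Let $\mathsf L=\log(mn)$ and suppose $t=\mathsf L^3/\min(m,n)\le1$. Use $\Pi=I$, and evaluate the estimator at the multiple of $1/m$ nearest to $u$. Then, with $n'=n$,
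$$\sup_{u\in[0,1]}|\hat L(u)-L(u)|^2=O_p\Big(\mathsf L^3\big(\sup_uR_u+t^{2H}\big)\Big).$$

Under (E) with $2H\ge1-1/a$, this is $O_p(\mathsf L^6\min(m,n)^{-(a-1)/a})$. For rank $r$ and $H\ge1/2$, it is $\lambda_r^{-1}/\min(m,n)$ up to logarithms. The squared bound of [3] is $r^2\lambda_r^{-2}/\min(m,n)$, under broader distributional assumptions. The logarithmic powers here are not optimised.

## 3. Proof of Theorem 1

Write
$$x=(1,X|_O),\quad G=E\,x\otimes x,\quad S=\mathbb P_n\,x\otimes x,\quad T=G+tI,\quad \|f\|_T^2=\langle f,Tf\rangle .$$
Abbreviate $d=d(t)$ and $b=t+B_u(t)$.

### Step 0. Approximation and discretisation

The operator $G$ is a rank-one perturbation of the covariance operator, so interlacing gives $\operatorname{tr}(GT^{-1})\le d$. Projecting $X-\mu$ onto step functions on $K$ equal intervals and using (M) gives
$$\sum_{k>K}\lambda_k\le CK^{-2},\qquad\text{hence}\qquad d\le Ct^{-1/3}. \tag{1}$$

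Let $f_t=\sum_k\lambda_k(\lambda_k+t)^{-1}\tilde\phi_k(u)\phi_k$ and $\beta=(\mu(u)-\langle f_t,\mu\rangle,f_t)$. Expanding in the eigenbasis,
$$E(L(u)-\langle\beta,x\rangle)^2+t\|f_t\|^2=B_u(t).$$
Therefore
$$E(L(u)-\langle\beta,x\rangle)^2+t(1+\|\beta\|^2)\le Cb\le C. \tag{2}$$
Put $r_i=X_i(u)-\langle\beta,x_i\rangle$.

For a given group, let $\ell(v)$ be the length of the nearest-neighbour cell containing $v\in O$. Set $\ell=1$ if the group has no point in $O$. If it has one and $\ell(v)>s$, then one of $[v-s/2,v]$ and $[v,v+s/2]$ lies in $O$ and contains at most one of its points. Hence $\Pr(\ell(v)>s)\le Ce^{-cms}$, and $E\ell(v)^p\le Cm^{-p}$ for $p\le4$. The same bounds hold for the distance from $u$ to the nearest design point of a training group, and for regular grids.

Decompose
$$w_i^q=z_i^q+e_i^q,\qquad z_i^q=x_i+\delta_i^q,$$
where $e_i^q$ is the contribution of the measurement errors. It is centred and independent of the curves and of all other groups. Summing over cells $V$,
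$$E[\langle f,e\rangle^2\mid\text{design}]=\sigma^2\sum_V\Big(\int_V\Pi f\Big)^2\le\sigma^2\int_O(\Pi f)^2\ell .$$
Condition (M) gives $E\|\delta\|^2\le C(m^{-2}+J^{-2})$. Thus
$$E\,e\otimes e\preceq Cm^{-1}\Pi,\quad E\|e\|^2\le CJ/m,\quad E\|\delta\|^2\le Ct,\quad E\|T^{-1/2}z\|^2\le Cd. \tag{3}$$
These bounds also hold for the target.

### Step 1. Averages of the noiseless curves

We claim that
$$\tfrac12G-O_p(t)I\preceq S\preceq\tfrac32G+O_p(t)I, \tag{4}$$
$$E\|T^{-1/2}\mathbb P_n z^qr\|^2\le CR_u. \tag{5}$$

Let $E_U$ denote expectation given all design points. The residual $X(u)-L(u)$ is orthogonal to constants and to $X(v)$ for $v\in O$. Hence
$$E_U[zr]=E_U[z(L(u)-\langle\beta,x\rangle)].$$
By (2) and Cauchy–Schwarz,
$$\|T^{-1/2}E_U[zr]\|^2\le Cb\,(1+E_U\|\delta\|^2/t).$$
The right side has expectation at most $Cb$. For (5) it remains to bound the average of $z_ir_i-E_U[z_ir_i]$.

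*Regime I.* Given the design, each coordinate of $z_ir_i$ is the sum of a constant, an integral of $X_i(v)$, and an integral of $X_i(v)X_i(w)$. The integrating measures have total variation at most $C(1+\|\beta\|)$. Apply the covariance bounds to the linear and quadratic parts separately, and integrate over coordinates. The same argument applies to $x_i\otimes x_i$. We get
$$E\|\mathbb P_n(zr-E_U[zr])\|^2\le C(1+\|\beta\|^2)/n,\qquad E\|S-G\|_{HS}^2\le C/n .$$
Since $1/n\le Ct^2$ and $\|T^{-1}\|\le1/t$, both claims follow, using (2). Also $d/n\le Ct$ by (1).

*Regimes II and III.* Condition (K) extends to affine functionals. By continuity and Fatou's lemma it also extends to increments of $X$ within $O$. With Minkowski's inequality and (2), this gives
$$E\|T^{-1/2}x\|^4\le Cd^2,\qquad E\|\delta\|^4\le Ct^2,\qquad Er^4\le C .$$
Define
$$\eta_i=T^{-1/2}(x_i\otimes x_i-G)T^{-1/2},\qquad \eta_i'=T^{-1/2}(z_ir_i-E_U[z_ir_i]).$$
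Then $E\|\eta_i\|_{HS}^2\le Cd^2$ and $E\|\eta_i'\|^2\le Cd$. In regime III, terms with different indices are orthogonal.

In regime II, view $\mathcal H$ as $L^2$ of $O$ plus one atom. The identity $T^{-1}=t^{-1}(I-GT^{-1})$ and the spectral expansion of $GT^{-1}$ give
$$\langle f,T^{-1}g\rangle=\iint f(v)g(w)\,\tau(dv,dw),$$
for a signed measure $\tau$ of total variation at most $Cd/t\le Ct^{-2}$. The covariance assumptions and $\|\beta\|^2\le C/t$ therefore imply
$$|E\langle\eta_i,\eta_j\rangle_{HS}|+|E\langle\eta_i',\eta_j'\rangle|\le Ct^{-4}\iota^{|i-j|}.$$
Recall that $t\ge c/n$. Use this bound at lags above a large multiple of $\log n$, and Cauchy–Schwarz at smaller lags.

In both regimes we obtain
$$E\|\mathbb P_n\eta\|_{HS}^2\le Cd^2/n',\qquad E\|\mathbb P_n\eta'\|^2\le Cd/n'.$$
By (1), $d^2/n'\le Cn_*^{-1/3}\to0$. This proves (4) and (5).

### Step 2. The estimated operators

Let $\hat G$ be $\hat G_1$ or $\hat G_2$, built from groups $q,q'$. Put
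$$W=\mathbb P_n(z^q\otimes e^{q'}+z^{q'}\otimes e^q),\qquad F=\mathbb P_n\,e^q\odot e^{q'}.$$
Given curves and designs, the summands are independent and centred. We have $J^2\le Cn$, $dJ\le Cn$ and $1/m\le Ct$. So (3) yields
$$E\|T^{-1/2}W\|_{HS}^2\le\frac{CdJ}{nm}\le Ct,\qquad E\|F\|_{HS}^2\le\frac{CJ^2}{nm^2}\le Ct^2 .$$

For real numbers,
$$|(p+s)(p+s')-p^2|\le\tfrac12p^2+\tfrac32(s^2+s'^2). \tag{6}$$
Also $|\langle f,Wf\rangle|\le\frac18\|f\|_T^2+2\|T^{-1/2}Wf\|^2$. Consequently
$$\tfrac12S-\tfrac18T-\Lambda\preceq\hat G\preceq\tfrac32S+\tfrac18T+\Lambda, \tag{7}$$
where
$$\Lambda=\tfrac32\mathbb P_n(\delta^q\otimes\delta^q+\delta^{q'}\otimes\delta^{q'})+2W^*T^{-1}W+|F|,\qquad E\|\Lambda\|_{HS}\le Ct .$$
Together with (4), this gives a nonnegative $M=O_p(1)$ such that
$$T\preceq8\hat G_j+MtI,\qquad \|T^{-1/2}\hat G_jT^{-1/2}\|\le M,\qquad j=1,2. \tag{8}$$

Next we show that
$$\operatorname{rank}P=O_p(d). \tag{9}$$
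Let $Q$ be the spectral projection of $G$ on $[0,t]$. Its range has codimension at most $2d$, and $E\operatorname{tr}(QS)=\operatorname{tr}(QG)\le2td$. Let $k$ be the dimension of $\operatorname{ran}P\cap\operatorname{ran}Q$. Taking the trace of the upper bound in (7) over this subspace gives
$$tk\le\tfrac32\operatorname{tr}(QS)+\tfrac18\operatorname{tr}(QG)+\tfrac18tk+\sqrt k\,\|\Lambda\|_{HS}.$$
Thus $k=O_p(d)$. Since $\operatorname{rank}P\le k+2d$, (9) follows.

### Step 3. A deterministic inequality

Define
$$\|\zeta\|_*=\sup\{\langle f,\zeta\rangle:f\in\operatorname{ran}P,\ \|f\|_T\le1\}.$$
This seminorm is bounded both by $\|T^{-1/2}\zeta\|$ and by $t^{-1/2}\|P\zeta\|$.

Let $P'$ be the spectral projection of $A$ on $(t,\infty)$; its range lies in that of $P$. Write
$$\hat\beta-\beta=h-f_1-f_2,\qquad h=\hat\beta-P'\beta,\quad f_1=(I-P)\beta,\quad f_2=(P-P')\beta .$$
By the definitions of $P$ and $P'$, we have $\langle f_j,\hat G_jf_j\rangle\le t\|f_j\|^2$. So (8) gives
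$$\|f_j\|_T^2\le(8+M)t\|\beta\|^2,\qquad j=1,2.$$

Further, $h\in\operatorname{ran}P'$ and $Ah=P'(\hat g-\hat G_2P\beta)$. Since $t\|h\|^2\le\langle h,Ah\rangle$, (8) gives
$$\|h\|_T^2\le(8+M)\langle h,Ah\rangle=(8+M)\langle h,\hat g-\hat G_2\beta+\hat G_2f_1\rangle .$$
Hence $\|h\|_T\le(8+M)(\|\hat g-\hat G_2\beta\|_*+M\|f_1\|_T)$. Altogether,
$$\|\hat\beta-\beta\|_T^2\le C(8+M)^5\big(t\|\beta\|^2+\|\hat g-\hat G_2\beta\|_*^2\big). \tag{10}$$

### Step 4. The residual term

Write
$$\rho^q=y^q-\langle\beta,w^q\rangle=r+s^q+\nu^q .$$
If $U$ and $\varepsilon$ are the design point and error of $y^q$, then
$$s^q=X(U)-X(u)-\langle\beta,\delta^q\rangle,\qquad \nu^q=\varepsilon-\langle\beta,e^q\rangle .$$
By (2) and (3), $E(s^q)^2\le Cb$, $E(\nu^q)^2\le C$ and $E(\rho^q)^2\le C$.

We have $\hat g-\hat G_2\beta=\frac12\mathbb P_n(w^3\rho^4+w^4\rho^3)$. By symmetry it suffices to bound
$$\mathbb P_nw^3\rho^4=\mathbb P_nz^3r+\mathbb P_nz^3s^4+\mathbb P_nz^3\nu^4+\mathbb P_ne^3\rho^4 . \tag{11}$$

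- The first term is bounded by (5).
- By (3) and (4), $\mathbb P_nz^3\otimes z^3\preceq O_p(1)T$. Cauchy–Schwarz gives $\|\mathbb P_nz^3s^4\|_*^2\le O_p(1)\,\mathbb P_n(s^4)^2=O_p(b)$.
- The $\nu_i^4$ are independent, centred and independent of all the $z_j^3$. Hence $E\|T^{-1/2}\mathbb P_nz^3\nu^4\|^2\le Cd/n$.
- For the last term, condition on the curves and on groups 1, 2 and 4. This fixes $P$ and all $\rho_i^4$, while the $e_i^3$ remain independent and centred. By (3) and (9), the conditional expectation of $t^{-1}\|P\,\mathbb P_ne^3\rho^4\|^2$ is at most
$$\frac{C\operatorname{rank}P}{nmt}\,\mathbb P_n(\rho^4)^2=O_p(d/n).$$

Inserting these bounds in (10) gives
$$\|\hat\beta-\beta\|_T^2=O_p(R_u),\qquad\text{and hence}\qquad t\|\hat\beta\|^2=O_p(R_u). \tag{12}$$

### Step 5. The target

Decompose
$$\hat L(u)-L(u)=\langle\hat\beta-\beta,x_*\rangle+(\langle\beta,x_*\rangle-L(u))+\langle\hat\beta,\delta_*\rangle+\langle\hat\beta,e_*\rangle . \tag{13}$$
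Given the training data, the first term has second moment at most $\|\hat\beta-\beta\|_T^2$. The last has conditional second moment at most $Ct\|\hat\beta\|^2$. The second is controlled by (2), and the third by $\|\delta_*\|^2=O_p(t)$. By (12), all four squares are $O_p(R_u)$.

Finally, $\lambda_k\le C_0k^{-a}$ implies $d(t)\le Ct^{-1/a}$, and bounded $\tilde\phi_k(u)$ implies $B_u(t)\le Ct\,d(t)$. At $t=1/N\ge1/n'$ this gives $R_u\le Ct^{1-1/a}$. ∎

## 4. Proof of Corollary 2

Covariance decay alone does not make the target nearly independent of $\hat\beta$. We use stationarity instead.

Suppose $i\le n/2$; otherwise reverse time. Let $k=\lfloor n/4\rfloor$ and draw $D$ uniformly from $\{1,\dots,k\}$, independently of the data. Train on the complete curves among the indices $i+D,\dots,i+D+k-1$.

By stationarity and the ergodic theorem, there are at least $cn$ such curves with probability tending to one. Conditionally on $D$ and the windows, Steps 0–4 apply and give (12). The bounds for the last three terms of (13) remain valid on the event $O\subseteq O_i$.

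For the first term, stationarity shows that $(\hat\beta-\beta,x_i)$ has the law of $(h,x_{-D})$. Here $h$ is the estimation error from the block $0,\dots,k-1$, and $D$ is independent of $h$ and the curves. Averaging over $D$ alone,
$$E_D\langle h,x_{-D}\rangle^2=\frac1k\sum_{j=1}^k\langle h,x_{-j}\rangle^2\le O_p(1)\|h\|_T^2 .$$
The inequality is (4) applied to $x_{-1},\dots,x_{-k}$. It holds simultaneously for all vectors, so the dependence of $h$ on these curves does not matter. Conditional Markov's inequality completes the proof. ∎

## 5. Proof of Theorem 3

### Part (a)

The training data are independent of the target, so they do not change its conditional law. Put
$$g_k=\sqrt{\lambda_k}\,\tilde\phi_k(u),\qquad a_j=\big(\sqrt{\lambda_k}\,\phi_k(U_{*j})\big)_k,\qquad \Omega=I+\sum_ja_j\otimes a_j .$$
Given the data, $L(u)$ is Gaussian with variance $V=\langle g,\Omega^{-1}g\rangle$.

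Take $f_k=g_k/(1+m\lambda_k)$. Then $\langle f,g\rangle=B_u(1/m)$, which we may assume is positive, and
$$E\langle f,\Omega f\rangle=\sum_kf_k^2(1+m\lambda_k/|O|)\le CB_u(1/m).$$
Cauchy–Schwarz gives $V\ge\langle f,g\rangle^2/\langle f,\Omega f\rangle$. By Markov's inequality, $V\ge cB_u(1/m)$ with probability at least $1/2$. A Gaussian variable of variance $V$ lies at distance at least $\sqrt V/2$ from any fixed number with probability at least $1/2$. This proves (a).

### Part (b): the common construction

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal cosine basis of $L^2(O)$, with $\varphi_0$ constant. Extend these functions to $[0,1]$ by the same formulas. Choose a smooth $\psi$ with $\psi=0$ on $O$ and $\psi(u)=1$. We use curves
$$X=(1-\psi)\sum_{k\ge1}\xi_k\phi_k+\psi Y. \tag{14}$$

Unless stated otherwise, the curves are independent, $\phi_k=\varphi_k$ and $\lambda_k=k^{-a}$. The $\xi_k\sim N(0,\lambda_k)$ and $Z\sim N(0,1)$ are independent, and $Y=\sum_k\theta_k\xi_k+Z$ for a bounded sequence $\theta$.

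Then $L(u)=\theta^\top\xi$ and $\tilde\phi_k=(1-\psi)\phi_k+\psi\theta_k$. Since $\sum_kk^{2-a}<\infty$, this law satisfies (M), (E) and all three regimes.

Taking $\theta_k\equiv1$ in part (a) gives the lower bound $m^{-(a-1)/a}$. It remains to prove the bound $n_*^{-(a-1)/a}$. For this we may reveal the training curves and $X_*|_O$ exactly.

### Regimes II and III

Let $\ell=1$ in regime III and $\ell=\lceil c_1\log n\rceil$ in regime II, with $c_1>0$ small. Put $K=\lceil(n/\ell)^{1/a}\rceil$, $\mathcal K=\{K+1,\dots,2K\}$ and $\epsilon=1/10$.

The Varshamov–Gilbert bound [11] gives a set $\Theta\subset\{0,\epsilon\}^{\mathcal K}$ with $|\Theta|\ge2^{K/8}$, whose elements differ pairwise in at least $K/8$ coordinates. Extend each $\theta\in\Theta$ by zero. Put $\alpha_\theta=(\sqrt{\lambda_k}\theta_k)_{k\in\mathcal K}$, so that $|\alpha_\theta|^2\le\epsilon^2K^{1-a}$.

In regime III, use the Gaussian law above. The Kullback–Leibler divergence of the training sample from that under $\theta=0$ is $n|\alpha_\theta|^2/2\le2\epsilon^2K$.

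In regime II, cut $\mathbb Z$ into blocks of length $\ell$ with a uniformly random offset. Let $\eta_i\in\mathbb R^{\mathcal K}$ be constant on blocks and independent between blocks, with law $N(\alpha_\theta,I-\alpha_\theta\alpha_\theta^\top)$. Let the $Y_i$ be independent random signs, and set
$$\xi_{ik}=Y_i\sqrt{\lambda_k}\,\eta_{ik},\qquad k\in\mathcal K.$$
The other scores remain independent Gaussians.

The scores are uncorrelated with variances $\lambda_k$, and $EY\xi_k=\lambda_k\theta_k$. So again $L(u)=\theta^\top\xi$ and (E) holds. Every linear functional of $X$ is distributed as a random sign times a Gaussian variable, which gives (K) and (M).

To check decorrelation, condition on $(\eta_i)$. The curves are then independent and centred, so at nonzero lags every covariance involving a linear term vanishes. The variable $E[X_i(v)X_i(w)\mid\eta]$ is a function of $\eta_i$ with variance at most $CK^{1-a}$. For small $c_1$ this is at most $C\iota^\ell$. At lags of at least $\ell$, the two vectors $\eta_i$ are independent. Hence regime II holds.

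Each block contributes divergence $-\frac12\log(1-|\alpha_\theta|^2)\le|\alpha_\theta|^2$. The training sample meets at most $n/\ell+2$ blocks, so its divergence is again at most $2\epsilon^2K$ for large $n$. By Pinsker's inequality, the law of the target's scores is within $o(1)$ in total variation of their law under $\theta=0$.

In both regimes we may therefore draw $\xi_*$ from its law under $\theta=0$, at a cost of $o(1)$. For distinct $\theta,\theta'\in\Theta$, the variable $(\theta-\theta')^\top\xi_*$ is then Gaussian with variance at least $cK^{1-a}$. Choose $\tau\asymp K^{(1-a)/2}$ so that its absolute value is at least $2\tau$ with probability at least $1/2$.

Given the training data, at most one $\theta\in\Theta$ can satisfy
$$\Pr\big(|\tilde L-\theta^\top\xi_*|\ge\tau\mid\text{training data}\big)<1/4 .$$
This defines an estimator of $\theta$. By Fano's inequality [11], its average error probability is at least
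$$1-\frac{2\epsilon^2K+\log2}{(K/8)\log2}\ge\frac12$$
for large $K$. Thus $\Pr(|\tilde L-L(u)|\ge\tau)\ge1/8-o(1)$ for some $\theta$, and $\tau^2\asymp n_*^{-(a-1)/a}$.

### Regime I

We construct two laws of independent curves. They differ by a rare level shift that changes $L(u)$ by a constant factor.

Let $K=\lceil n^{1/(2a)}\rceil$, $\lambda=K^{-a}$ and $\mathcal K=\{K+1,\dots,2K-1\}$. On $\mathcal K$, replace $\lambda_k$ by the linear interpolation between $K^{-a}$ and $(2K)^{-a}$. The spacing is $\Delta=(1-2^{-a})\lambda/K$.

Set $p_j=\sin(\pi(j-K)/K)$ on $\mathcal K$ and $p_j=0$ elsewhere, so that $|p|^2=K/2$. Define
$$\bar\varphi=\sum_jp_j\varphi_j/|p|,\qquad \phi_j=\varphi_j+\frac{p_j}{|p|}(\varphi_0-\bar\varphi),\quad j\ge1.$$
The $\phi_j$ are the images of the $\varphi_j$ under the reflection exchanging $\bar\varphi$ and $\varphi_0$. They are therefore orthonormal, and $\sum_jp_j\phi_j=|p|\varphi_0$. Directly from the formula, $\|\phi_j^{(s)}\|_\infty\le Cj^s$ for $s=0,1,2$.

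Let $\mathsf P_0$ be the Gaussian law (14) with these eigenpairs and $\theta_k=\lambda p_k/\lambda_k$. It satisfies (M) and (E).

Under $\mathsf P_1$, add to each curve an independent term
$$\omega\sqrt{n\epsilon\Delta}\,|p|\,(1-\psi)\varphi_0 .$$
Here $\omega=\pm1$ with probability $1/(2n)$ each and $\omega=0$ otherwise, and $\epsilon>0$ is a small absolute constant. The added term has fourth moment at most $Cn\lambda^2\le C$, so (M) and regime I hold.

In the basis $(\phi_j)$, the covariance changes from $\Gamma_0=\operatorname{diag}(\lambda_k)$ to
$$\Gamma_1=\Gamma_0+\epsilon\Delta\,pp^\top .$$
The vector of covariances with $X(u)$ remains $\lambda p$.

*Verification of (E) for $\mathsf P_1$.* For $k\in\mathcal K$, $0\le y\le1/2$ and real $\vartheta$, put
$$\Sigma_k(y,\vartheta)=\sum_{0<|j-k|\le K}\frac{p_je^{\mathrm ij\vartheta}}{j-k+y}.$$
These sums are bounded by an absolute constant. Indeed, replacing $p_j$ by $p_k$ costs $O(1)$, because $|p_j-p_k|\le\pi|j-k|/K$. Replacing $y$ by zero costs $O(\sum_ll^{-2})$. What remains is bounded by $2|\sum_{l=1}^K\sin(l\vartheta)/l|\le C$.

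Choose $\epsilon\le1/4$ so that $\epsilon|\Sigma_k|\le1/2$. By the intermediate value theorem, the equation
$$y\,(1-\epsilon\Sigma_k(y,0))=\epsilon p_k^2$$
has a root $y_k\in(0,2\epsilon p_k^2]$. Define a vector $v$ by
$$v_j=\frac{y_kp_j}{p_k(j-k+y_k)}.$$
Then $v_k=1$ and $p^\top v=y_k/(\epsilon p_k)\in(0,2]$. Substitution gives $\Gamma_1v=(\lambda_k+\Delta y_k)v$.

These are all the eigenpairs in the block $\mathcal K$, and the others are unchanged. Each eigenvalue moves up by at most $\Delta/2$, so the size and gap conditions hold. Moreover,
$$\sum_jv_j\phi_j=\sum_jv_j\varphi_j+\frac{p^\top v}{|p|}(\varphi_0-\bar\varphi)$$
is uniformly bounded, by the bound on $\Sigma_k$ and $\|\bar\varphi\|_\infty\le C|p|$. The coefficient $\lambda p^\top v/(\lambda_k+\Delta y_k)$ is also bounded. Since $|v|\ge1$, the extrapolated eigenfunctions are uniformly bounded, and (E) holds.

*Separation.* By the Sherman–Morrison formula, the two reconstruction functionals satisfy
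$$L_1=\frac{L_0}{1+\kappa},\qquad \kappa=\epsilon\Delta\sum_jp_j^2/\lambda_j\ge c .$$
Under $\mathsf P_0$, the variable $L_0$ is Gaussian with variance at least $K\lambda/2$. Choose $\tau\asymp\sqrt{K\lambda}$ with $\mathsf P_0(|L_0-L_1|\ge2\tau)\ge1/2$. Then every estimator satisfies $\mathsf P_0(|\tilde L-L_j|\ge\tau)\ge1/4$ for $j=0$ or $j=1$.

Under $\mathsf P_1$, none of the $n+1$ curves is shifted with probability $(1-1/n)^{n+1}\ge1/4$, for $n\ge5$. Conditionally on this event, their joint law is that under $\mathsf P_0$. Hence $\mathsf P_j(|\tilde L-L_j|\ge\tau)\ge1/16$ for some $j$. Finally, $\tau^2\asymp n^{-(a-1)/(2a)}$. ∎

## 6. Proof of Theorem 4

We use two standard facts.

**(F1)** Let $v_1,\dots,v_n$ be independent Gaussian vectors in a Hilbert space with $E\|v_i\|^2\le D$. Put $\Sigma=E\,\mathbb P_nv\otimes v$ and $\kappa=D\log^2(n)/n$. Then
$$E\|\mathbb P_nv\otimes v-\Sigma\|\le C\big(\kappa+\sqrt{\kappa\|\Sigma\|}\big).$$
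This follows by symmetrisation and Cauchy–Schwarz from $E\max_i\|v_i\|^2\le CD\log n$ and Rudelson's inequality for random signs [12]:
$$E_\pm\Big\|\sum_i\pm\, v_i\otimes v_i\Big\|\le C\sqrt{\log n}\,\max_i\|v_i\|\,\Big\|\sum_iv_i\otimes v_i\Big\|^{1/2}.$$

**(F2)** A Hilbert-valued Gaussian polynomial $Z$ of degree at most $k$ satisfies $\|Z\|_{L^p}\le(p-1)^{k/2}\|Z\|_{L^2}$ for $p\ge2$. This is scalar hypercontractivity [13, Chapter 5] combined with Minkowski's inequality. For $m+1$ such variables with $k\le2$, taking $p\asymp\mathsf L$ gives
$$E\max_u\|Z_u\|^2\le C\mathsf L^k\max_uE\|Z_u\|^2 .$$

By a union bound, with probability tending to one, all cell lengths and nearest-point distances are at most $\Delta=C\mathsf L/m=o(t)$. Condition on such a design. Then $\delta$ and $e$ are Gaussian. By (R) and the calculation in Step 0,
$$E\,\delta\otimes\delta+E\,e\otimes e\preceq C\Delta I,\qquad E\|\delta\|^2\le C\Delta^{2H},\qquad E\|e\|^2\le C .$$

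Apply (F1) to $\delta$ and $e$. Since $\log^2(n)/n=o(t)$,
$$\|\mathbb P_n\delta\otimes\delta\|+\|\mathbb P_ne\otimes e\|=o_p(t).$$
Applying (F1) to $T^{-1/2}x$, with $D=C/t$, gives (4). Using (6) with $\delta+e$ as the perturbation gives (7) with $\Lambda=o_p(t)I$. Hence (8) holds. So does (9), with $k\|\Lambda\|$ replacing $\sqrt k\|\Lambda\|_{HS}$ in its proof. None of these bounds depends on $u$, and (2) and (10) are unchanged.

Put $\bar R=\sup_uR_u+t^{2H}$ and consider (11) at the $m+1$ grid points. We have $E\,z\otimes z\preceq CT$ and $E\|T^{-1/2}z\|^2\le C(d+\Delta^{2H}/t)$.

- After multiplication by $T^{-1/2}$, the first and third terms are Gaussian polynomials of degree at most two. The calculations of Steps 1 and 4 for independent curves bound their second moments by $C\{b+(d+\Delta^{2H}/t)/n\}\le C\bar R$.
- The vector $(s_i^4/\sqrt n)_i$, which controls the second term, is Gaussian. Its second moment is at most $C(\Delta^{2H}+\Delta\|\beta\|^2)\le C\bar R$.
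- The vector $(\rho_i^4/\sqrt n)_i$ is Gaussian with bounded second moment. Under the conditioning of Step 4, the fourth term is Gaussian and obeys the conditional bound given there.

Apply (F2), twice in the case of the fourth term, and then (10). This gives
$$\max_u\|\hat\beta_u-\beta_u\|_T^2=O_p(\mathsf L^2\bar R).$$
Given the training data, the error (13) is Gaussian with second moment at most $C(\|\hat\beta_u-\beta_u\|_T^2+\bar R)$. One more application of (F2) bounds the maximal squared error on the grid by $O_p(\mathsf L^3\bar R)$.

Finally, $L$ is an orthogonal projection of $X$, so $E(L(v)-L(w))^2\le C_0|v-w|^{2H}$. It is Gaussian, so it has a continuous version, for which Dudley's entropy bound gives
$$\sup_{|v-w|\le1/m}|L(v)-L(w)|=O_p\big(m^{-H}\sqrt{\log m}\big).$$
This extends the bound from the grid to $[0,1]$. ∎
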